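\documentclass[twocolumn,aps,prc,amsmath,amssymb]{revtex4-2}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ba}{\begin{eqnarray}}
\newcommand{\ea}{\end{eqnarray}}
\newcommand{\bv}[1]{\mathbf{#1}}

\begin{document}

\title{Phonon absorption and the thermal conductivity of color-flavor locked quark matter}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The thermal conductivity and shear viscosity of color-flavor locked quark matter are derived from the coupled kinetic equations of superfluid phonons, photons and electron-positron pairs. Previous calculations treated the phonons as an isolated gas. We show that a phonon is absorbed by thermal photons, because it modulates and drags the dielectric medium, and by thermal pairs, because the strange quark mass gives it an electric field. Both rates are obtained analytically. At temperatures of $0.1$--$1$ MeV they exceed the estimated four-phonon rate by about four orders of magnitude or more. The kinetic equations are solved in this regime, and the conductivity is enclosed between bounds which hold for any phonon self-interaction and differ by $5$--$15\%$ for typical parameters. At $1$ MeV the phonon mean free path is about a centimeter, and the viscosity is more than six orders of magnitude below the accepted value.
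\end{abstract}

\maketitle

\section{Introduction}

Cold three-flavor quark matter at very high density is a color superconductor in the color-flavor locked (CFL) phase \cite{ARW,review}. All of its quarks are gapped, and the gap $\Delta$ is much larger than the temperature of a compact star beyond the first moments of its life. At $T\lesssim1$ MeV the pseudo-Nambu-Goldstone mesons are frozen out as well. Heat is then carried by the massless Nambu-Goldstone boson $\phi$ of broken baryon number (the phonon), by the photon of the unbroken $U(1)$ symmetry, and by thermal electrons and positrons. The resulting conductivity is an input to cooling calculations, see for example Ref.~\cite{PXV}.

Shovkovy and Ellis \cite{SE1} argued that phonons and photons cross a quark core of radius $R_0$ without scattering, and obtained $\kappa\simeq(2\pi^2/9)T^3R_0$. They later found that thermal pairs make the core opaque to light above $25$ keV \cite{SE2}, which leaves the ballistic phonon term $(2\pi^2/15)T^3R_0$. Subsequent work used the Boltzmann equation with phonon-phonon collisions. The shear viscosity found by Manuel, Dobado and Llanes-Estrada \cite{MDL} and the variational bound on the conductivity found by Braby, Chao and Sch\"afer \cite{BCS} are
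\be
\eta\simeq1.3\times10^{-4}\,\frac{\mu^8}{T^5},\qquad
\kappa\gtrsim4.01\times10^{-2}\,\frac{\mu^8}{\Delta^6},
\label{old}
\ee
where $\mu$ is the quark chemical potential. To our knowledge these are still the best available results. In all of this work the phonon, being neutral, is taken not to interact with photons or electrons.

The purpose of this paper is to remove that assumption. CFL matter is a dielectric \cite{LM}, and a sound wave in a dielectric scatters light. This is Brillouin scattering \cite{LL}. We also find that a density gradient polarizes CFL matter when the strange quark mass $m_s$ is nonzero, so that a phonon acts on electrons. Photons and fast electrons outrun the phonon and can therefore absorb it in a single step. The rates are of order $\mu^{-4}$ at fixed couplings, whereas phonon-phonon scattering is of order $\mu^{-8}$. The driving term changes too. In an isolated gas of phonons with linear dispersion, the energy current is proportional to the conserved momentum and there is no conduction \cite{Khalat,BCS}. A mixture of particles with different speeds conducts heat already at leading order.

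Absorption of superfluid phonons by electrons is known to matter in nuclear matter \cite{Aguilera,BR}, and a coupled transport calculation for that system was called for in Ref.~\cite{MST}. We are not aware of an earlier treatment of either absorption process in the CFL phase.

In Sec.~\ref{thcond} we solve the kinetic equations for a given absorption rate and prove upper and lower bounds on $\kappa$. The rate is calculated in Sec.~\ref{mfp}. Section~\ref{results} gives the transport coefficients and the size of the remaining contributions. Thermal relaxation of a quark core is discussed in Sec.~\ref{cool}, and Sec.~\ref{conclusion} contains our conclusions. Two appendices give the derivation of the electric polarization and the values needed to check the numbers.

\section{Thermal conductivity}
\label{thcond}

We consider uniform, electrically neutral CFL matter without a kaon condensate, vortices or a magnetic field. The temperature is small compared with $\Delta$ and the meson gaps, so the electron chemical potential can be neglected \cite{SE2}. Photons and pairs together will be called the plasma.

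In the rest frame of the superfluid, the energy current of a particle of species $i=\phi,\gamma,e$ and momentum $\bv p$ is $v_i^2\bv p$. Here $v_\phi=v$ is the speed of sound, $v_\gamma=c$ is the speed of light in the medium, and $v_e=1$ for any electron mass. We write the distribution functions as $n_i+n_i(1\pm n_i)\Phi_i$, where $n_i$ is the local equilibrium distribution, and define
\be
\langle A,B\rangle=\sum_i\int\frac{d^3p}{(2\pi)^3}\,n_i(1\pm n_i)A_iB_i .
\ee
The sum includes spins and charges. A subscript on the bracket restricts it to the species indicated. The normal densities are $\rho_i=\langle p_z,p_z\rangle_i/T$, and the entropy density $s$ satisfies $Ts=\sum_iv_i^2\rho_i$. We shall need the mean squared speed
\be
w=\frac{Ts}{\rho_n},\qquad \rho_n=\rho_\phi+\rho_\gamma+\rho_e .
\label{w}
\ee

Let the normal component have velocity $\bv u$, so that $n_i$ is a function of $(E-\bv p\cdot\bv u)/T$. The vector part of the streaming term is
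\be
n_i(1\pm n_i)\,\frac{\bv p}{T}\cdot\left(v_i^2\frac{\nabla T}{T}+\partial_t\bv u\right).
\ee
Collisions conserve the total momentum, which requires $\partial_t\bv u=-w\nabla T/T$. For a gradient along $z$ the linearized Boltzmann equation becomes
\be
C\Phi=-J\,\frac{\partial_zT}{T^2},\qquad J_i=(v_i^2-w)\,p_z ,
\label{boltz}
\ee
where $C$ is the symmetric, non-negative collision operator. As usual in a superfluid \cite{Khalat}, $\kappa$ is defined by the energy flux in excess of the convective flux $Ts\,\bv u$, with $\bv u$ fixed by $\langle p_z,\Phi\rangle=0$. This excess equals $\langle J,\Phi\rangle$. Hence $T^2\kappa=\langle J,C^{-1}J\rangle$, or \cite{Ziman}
\be
T^2\kappa=\max_\Phi\left[\,2\langle J,\Phi\rangle-\langle\Phi,C\Phi\rangle\,\right].
\label{var}
\ee
No constraint is needed in Eq.~(\ref{var}), because $Cp_z=0$ and $\langle J,p_z\rangle=0$.

The collision operator has three non-negative parts,
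\be
C=C_{\rm abs}+C_{\rm pl}+C_{\phi\phi}.
\ee
The last two describe collisions within the plasma and among phonons, and each conserves the momentum of its own subsystem. The first describes absorption of a phonon $\bv q$ by a plasma particle $\bv p$, together with the inverse process:
\ba
\langle\Phi,C_{\rm abs}\Phi\rangle&=&\int dR\;Y^2,\nonumber\\
Y&=&\Phi_\phi(\bv q)+\Phi_{\rm pl}(\bv p)-\Phi_{\rm pl}(\bv p+\bv q).
\ea
The measure $dR$ is the equilibrium number of absorptions per unit time and volume. Integrating it over the plasma variables gives
\be
\int dR\,A(\bv q)=\int\frac{d^3q}{(2\pi)^3}\,n_\phi(1+n_\phi)\,\Gamma(q)A(\bv q),
\label{marginal}
\ee
where $\Gamma(q)$ is the phonon width due to absorption.

Let a bar denote the average over phonon momenta with weight $q^2n_\phi(1+n_\phi)d^3q$, and define
\ba
\kappa_0&=&(w-v^2)^2\,\frac{\rho_\phi}{T}\;\overline{\Gamma^{-1}},
\label{kap0}\\
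\kappa_{\rm min}&=&(w-v^2)^2\,\frac{\rho_\phi}{T}\;\overline{\Gamma}^{\,-1}.
\ea
We now show that, for any $C_{\phi\phi}$,
\be
\kappa_{\rm min}\le\kappa\le\kappa_0+\kappa_{\rm pl},
\label{bounds}
\ee
where $\kappa_{\rm pl}$, given in Eq.~(\ref{kappl}), is a transport coefficient of the plasma alone. The use of complementary variational bounds is standard in transport theory \cite{JSW}.

For the lower bound take $\Phi_{\rm pl}=0$ and $\Phi_\phi=Aq_z$ in Eq.~(\ref{var}). Both $C_{\rm pl}$ and $C_{\phi\phi}$ annihilate this function. By Eq.~(\ref{marginal}) the functional equals $T\rho_\phi[2A(v^2-w)-A^2\overline\Gamma\,]$, whose maximum is $T^2\kappa_{\rm min}$.

For the upper bound set $\Phi_0(\bv q)=J_\phi/\Gamma$. Equation~(\ref{marginal}) gives
\be
\int dR\,\Phi_0^2=T^2\kappa_0,\qquad
\int dR\,\Phi_0\Phi_\phi=\langle J,\Phi\rangle_\phi .
\ee
We drop $C_{\phi\phi}$ and use $Y^2\ge2\Phi_0Y-\Phi_0^2$. The function $\Phi_\phi$ then cancels, and the functional in Eq.~(\ref{var}) is at most
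\be
T^2\kappa_0+2\langle S,\Phi\rangle_{\rm pl}-\langle\Phi,C_{\rm pl}\Phi\rangle ,
\ee
where the source $S$ is defined by
\ba
\langle S,\Phi\rangle_{\rm pl}&=&\langle J,\Phi\rangle_{\rm pl}\nonumber\\
&+&\int dR\,\Phi_0\left[\Phi_{\rm pl}(\bv p+\bv q)-\Phi_{\rm pl}(\bv p)\right].
\label{S}
\ea
Putting $\Phi_{\rm pl}=p_z$ gives $\langle S,p_z\rangle_{\rm pl}=\langle J,p_z\rangle=0$. The other collision invariants are orthogonal to $S$ by rotational symmetry. Maximizing over $\Phi_{\rm pl}$ therefore proves the upper bound, with
\be
T^2\kappa_{\rm pl}=\langle S,C_{\rm pl}^{-1}S\rangle_{\rm pl}.
\label{kappl}
\ee
The overall strength of the absorption cancels between $dR$ and $\Phi_0$ in Eq.~(\ref{S}). Thus $\kappa_{\rm pl}$ is set by the mean free path in the plasma, however weakly the phonons are coupled.

The lower bound can be sharpened when the phonon self-interaction is weak. The phonon dispersion law is concave \cite{Zarembo}, so the leading process is $2\leftrightarrow2$ scattering. Let $\Gamma_4(q)$ be the corresponding width and $dR_4$ the equilibrium rate. The Cauchy-Schwarz inequality gives
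\ba
\langle\Phi,C_{\phi\phi}\Phi\rangle&=&\frac14\int dR_4\,(\Phi_1+\Phi_2-\Phi_3-\Phi_4)^2\nonumber\\
&\le&4\langle\Phi,\Gamma_4\Phi\rangle_\phi .
\ea
With $\Phi_{\rm pl}=0$ and $\Phi_\phi=J_\phi/(\Gamma+4\Gamma_4)$ we obtain
\be
\kappa\ge(w-v^2)^2\,\frac{\rho_\phi}{T}\;\overline{(\Gamma+4\Gamma_4)^{-1}} .
\label{sharp}
\ee
Together with Eq.~(\ref{bounds}), this shows that $\kappa\to\kappa_0$ when $\Gamma_4/\Gamma\to0$ and $\kappa_{\rm pl}/\kappa_0\to0$.

The shear viscosity obeys $T\eta=\langle J,C^{-1}J\rangle$ with the source $J_i=v_i^2p_xp_y/E$. This source is orthogonal to all collision invariants. The proofs of the upper bound and of Eq.~(\ref{sharp}) carry over unchanged, and in the same limit $\eta$ tends to
\be
\eta_0=\frac{v^2}{5}\,\rho_\phi\,\overline{\Gamma^{-1}}
=\frac{v^2\,T}{5(w-v^2)^2}\,\kappa_0 .
\label{eta0}
\ee
The ratio of the two coefficients is thus fixed by thermodynamics and does not depend on the absorption rate.

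\section{Mean free path of the phonon}
\label{mfp}

We now calculate $\Gamma$. Let $\psi$ be the phase of the condensate per quark. The local chemical potential is $X=[(\mu+\dot\psi)^2-(\nabla\psi)^2]^{1/2}$, and the phonon Lagrangian is the pressure $P(X)$ \cite{Son}. To first order, $\delta\mu=\dot\psi$ and the superfluid velocity is $\bv v_s=-\nabla\psi/\mu$. In terms of the canonically normalized field $\phi$,
\be
\frac{\delta\mu}{\mu}=\frac{v\,\dot\phi}{\sqrt W},\qquad
\bv v_s=-\frac{v\,\nabla\phi}{\sqrt W},
\label{canon}
\ee
where $W=\mu P'(\mu)$ is the enthalpy density. At weak coupling $W=3\mu^4/\pi^2$ and $v^2=1/3$.

Litim and Manuel \cite{LM} showed that, at leading order, the magnetic permeability of CFL matter is unity and its dielectric constant is
\be
\epsilon=1+\chi,\qquad \chi=\frac{8\tilde\alpha}{9\pi}\frac{\mu^2}{\Delta^2}.
\label{chi}
\ee
Here $\tilde\alpha=\tilde e^2/4\pi\approx1/137$ is the coupling of the in-medium photon, whose speed is $c=\epsilon^{-1/2}$. These properties refer to the local rest frame of the superfluid. In that frame the electric field is $\bv E_s=\bv E+\bv v_s\times\bv B+\ldots$, so the Lagrangian reads
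\ba
L&=&P(X)+\tfrac12(\bv E^2-\bv B^2)+\tfrac12\chi(X)\,\bv E_s^2\nonumber\\
&&+\,b(X)\,\bv E_s\cdot\nabla X+L_e ,
\label{L}
\ea
where $L_e$ is the Dirac Lagrangian of the electron. Parity and the vanishing magnetic susceptibility leave no other term quadratic in the field strength at lowest order in derivatives. Since the medium is neutral, the term with coefficient $b$ is the lowest one linear in the field. It is forbidden by flavor symmetry when the quark masses are equal.

The $b$ term is a longitudinal polarization $b\nabla\delta\mu$. By Gauss's law it gives an electron the potential energy $U\delta\mu/\mu$, with $|U|=\tilde e|b|\mu/\epsilon$. In Appendix~\ref{appA} we find at weak coupling
\be
|U|=\frac{\chi}{\epsilon}\,\frac{m_s^2}{2\mu}.
\label{U}
\ee
The terms linear in $\phi$ are then
\be
L_{\rm int}=\frac{v}{\sqrt W}\left[\frac{\epsilon g_-}{2}\dot\phi\,\bv E^2
+\chi\nabla\phi\cdot(\bv E\times\bv B)-U\dot\phi\,j^0\right],
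\label{Lint}
\ee
where $j^0$ is the density of electrons minus that of positrons. We have introduced the first of the two couplings
\be
g_-=\frac{d\ln\epsilon}{d\ln\mu},\qquad g_+=g_--2\chi .
\ee
They cannot both vanish, whatever the density dependence of the gap. We assume $g_+\ne0$ and $r\equiv c/v>1$. The second condition holds for $\mu/\Delta<31$.

Consider a phonon of energy $\Omega=vq$ absorbed by a particle of energy $E$, and write $E'=E+\Omega$ and $\sigma=(E+E')/2$. Since $d^3p=2\pi EE'\,dE\,dE'/(qv_i^4)$, the rate of absorption minus the rate of emission is
\be
\Gamma_i=\frac{1}{16\pi\Omega\,q\,v_i^4}\int d\sigma\sum|M_i|^2\left[n_i(E)-n_i(E')\right].
\label{golden}
\ee
The sum is over polarizations, or over spins and charges.

For photons, let $\hat{\bv p},\hat{\bv p}'$ be the initial and final directions, $\theta$ the angle between them, and $\bv e,\bv e'$ the polarization vectors. The vector potential of each photon is normalized by $(2\epsilon E)^{-1/2}$. Using $\bv q=\bv p'-\bv p$ and $p=\sqrt\epsilon\,E$ in Eq.~(\ref{Lint}), we find up to a phase
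\ba
M_\gamma&=&\frac{v\Omega EE'}{\sqrt W}\Big\{\left[g_--\chi(1+\cos\theta)\right]\bv e\cdot\bv e'\nonumber\\
&&\qquad\qquad+\,\chi\,(\hat{\bv p}\cdot\bv e')(\hat{\bv p}'\cdot\bv e)\Big\}.
\ea
The braces equal $g_--\chi(1+\cos\theta)$ for polarizations normal to the scattering plane and $g_-\cos\theta-\chi(1+\cos\theta)$ for polarizations in the plane. The mixed amplitudes vanish. Half the sum and half the difference are $g_+\cos^2(\theta/2)$ and $g_-\sin^2(\theta/2)$, which are the amplitudes for conserving and for flipping the helicity. Energy and momentum conservation give
\ba
EE'\sin^2(\theta/2)&=&(r^2-1)\,\Omega^2/4,\nonumber\\
EE'\cos^2(\theta/2)&=&\sigma^2-r^2\Omega^2/4 .
\ea
Therefore $\sigma\ge r\Omega/2$ and
\be
\sum|M_\gamma|^2=\frac{2v^2\Omega^2}{W}\left[g_+^2\Big(\sigma^2-\frac{r^2\Omega^2}{4}\Big)^2
+g_-^2\frac{(r^2-1)^2\Omega^4}{16}\right].
\ee

The relative sign in $g_+$ can be checked by geometrical optics. A slowly varying wave shifts the photon energy by $-\frac12E\,\delta\ln\epsilon+(1-c^2)\,\bv p\cdot\bv v_s$, the second term being Fresnel drag. On resonance, $\hat{\bv p}\cdot\hat{\bv q}=v/c$, this equals $-\frac12g_+E\,\delta\mu/\mu$, in agreement with the forward amplitude.

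For electrons the spin sum of $|\bar u'\gamma^0u|^2$ is $8\sigma^2-2q^2$. Including positrons,
\be
\sum|M_e|^2=\frac{16v^2\Omega^2U^2}{W}\left(\sigma^2-\frac{q^2}{4}\right),
\ee
and the allowed range is $\sigma^2\ge q^2/4+m_e^2/(1-v^2)$.

We insert these expressions in Eq.~(\ref{golden}), expand the distribution functions in exponentials and integrate term by term. With $x=\Omega/T$ the total width is
\ba
\Gamma&=&\frac{v^3T^5}{8\pi W}\,D(x),\nonumber\\
D&=&\epsilon^2\left(g_+^2F+g_-^2G\right)+\frac{8U^2}{T^2}H ,
\label{Gamma}
\ea
where
\ba
F&=&\sum_{j=1}^\infty2\sinh\frac{jx}{2}\,e^{-jrx/2}
\left(\frac{24}{j^5}+\frac{12rx}{j^4}+\frac{2r^2x^2}{j^3}\right),\nonumber\\
G&=&\frac{(r^2-1)^2x^4}{16}\,\ln\frac{1-e^{-(r+1)x/2}}{1-e^{-(r-1)x/2}},\\
H&=&\sum_{j=1}^\infty(-1)^{j+1}2\sinh\frac{jx}{2}\,e^{-jy}
\left(\frac{z^2}{j}+\frac{2y}{j^2}+\frac{2}{j^3}\right).\nonumber
\ea
In the last line $z^2=m_e^2/[(1-v^2)T^2]$ and $y^2=z^2+x^2/4v^2$.

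At small $x$ the width is linear in $x$, since $F\simeq4\pi^4x/15$. At large $x$ it falls no faster than a power times $e^{-(r-1)x/2}$, and $r\le\sqrt3$. The average $\overline{\Gamma^{-1}}$ therefore converges at both ends. The mean free path relevant to transport is
\be
\ell\equiv v\,\overline{\Gamma^{-1}}=\frac{30\,W}{\pi^3v^2T^5}\,I,\qquad
I=\int_0^\infty\frac{N(x)}{D(x)}\,dx ,
\label{ell}
\ee
where $N(x)=x^4/[4\sinh^2(x/2)]$, whose integral is $4\pi^4/15$.

Equation~(\ref{Gamma}) is of leading order in $\tilde\alpha$ at fixed $\chi$, and in $T/\Delta$. Screening and collisions in the plasma modify the width for $q\lesssim\tilde eT$. Because $N/D\propto x$ at small $x$, the effect on $I$ is of relative order $\tilde\alpha$, up to logarithms.

\section{Phonon and plasma contributions}
\label{results}

Combining Eqs.~(\ref{kap0}), (\ref{eta0}) and (\ref{ell}) with the weak coupling values of $W$ and $v$, we arrive at our main result:
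\ba
\kappa_0&=&\frac{324}{\pi^3}\left(w-\frac13\right)^2\frac{\mu^4}{T^2}\,I,
\label{kapfinal}\\
\eta_0&=&\frac{108}{5\pi^3}\,\frac{\mu^4}{T}\,I .
\label{etafinal}
\ea
The bound $\kappa_{\rm min}$ follows on replacing $I$ by $(4\pi^4/15)^2/\int ND\,dx$.

The dependence on the parameters is simplest for $\chi\ll1$. If photons dominate the absorption, then $\kappa_0\propto\Delta^4/(\tilde\alpha^2T^2)$ and $\eta_0\propto\Delta^4/(\tilde\alpha^2T)$, apart from the slow variation of $w$. If pairs dominate and $T\gtrsim m_e$, then $\kappa_0\propto\mu^2\Delta^4/(\tilde\alpha^2m_s^4)$. In both cases the conductivity grows with the gap, in contrast to Eq.~(\ref{old}).

For numerical values we take $\mu=500$ MeV and $\Delta=50$ MeV, as in Refs.~\cite{SE1,BCS}, and let $\Delta$ scale with $\mu$. Then $\chi=0.2065$, $r=1.577$, $g_-=0$ and $\epsilon^2g_+^2=0.248$. For $m_s=100$ MeV we have $|U|=1.71$ MeV. The results are shown in Table~\ref{tab1}; the integrals are evaluated in Appendix~\ref{appB}. If $\Delta$ is independent of $\mu$ instead, the entries for $m_s=100$ MeV change by less than $15\%$, while $I$ for $m_s=0$ is about eight times larger.

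\begin{table*}
\caption{Phonon mean free path and transport coefficients for $\mu=500$ MeV and $\Delta=50$ MeV, with $\Delta\propto\mu$.}
\label{tab1}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
$m_s$ (MeV)&$T$ (MeV)&$w-v^2$&$I$&$\ell$&
$\kappa_0$ (erg cm$^{-1}$s$^{-1}$K$^{-1}$)&$\kappa_{\rm min}/\kappa_0$&
$\eta_0$ (g cm$^{-1}$s$^{-1}$)\\ \hline
0&1&0.174&2.12&2.3 cm&$4.4\times10^{26}$&0.95&$1.3\times10^{16}$\\
0&0.3&0.155&2.12&9.5 m&$3.9\times10^{27}$&0.95&$4.2\times10^{16}$\\
0&0.1&0.098&2.12&2.3 km&$1.4\times10^{28}$&0.95&$1.3\times10^{17}$\\
100&1&0.174&0.569&0.62 cm&$1.2\times10^{26}$&0.90&$3.4\times10^{15}$\\
100&0.3&0.155&0.0773&35 cm&$1.4\times10^{26}$&0.85&$1.5\times10^{15}$\\
100&0.1&0.098&0.0420&46 m&$2.8\times10^{26}$&0.91&$2.5\times10^{15}$
\end{tabular}
\end{ruledtabular}
\end{table*}

It remains to estimate the two quantities that separate $\kappa$ from $\kappa_0$. The plasma term (\ref{kappl}) is of order $T^3\ell_{\rm pl}$, where $\ell_{\rm pl}$ is the transport mean free path in the plasma. At $T=0.1$ MeV, Thomson scattering on pairs \cite{SE2} gives $\ell_{\rm pl}\sim5\times10^{-4}$ cm. At $T=1$ MeV, $\ell_{\rm pl}\sim1/(\tilde\alpha^2T)\sim4\times10^{-7}$ cm \cite{AMY}. Hence $\kappa_{\rm pl}/\kappa_0\lesssim10^{-5}$ for all entries of the table. The plasma conducts almost no heat itself. Its role is to absorb the phonons and to store momentum.

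The four-phonon width scales as $\Delta^2T^7/\mu^8$ \cite{LK,KCS}, and its size can be inferred from Ref.~\cite{BCS}. For the isolated phonon gas the source is $J=4\gamma T^2(x^2-20\pi^2/7)q_z$, with $\gamma=-11/(540\Delta^2)$. The conductivity quoted there corresponds to an effective rate
\be
\frac{\langle J,J\rangle}{T^2\kappa}\approx6\times10^{-16}\,T_{\rm MeV}^7\ \mbox{MeV},
\ee
where $T_{\rm MeV}=T/(1\mbox{ MeV})$. Absorption by photons alone gives $v/\ell\approx5\times10^{-12}\,T_{\rm MeV}^5$ MeV. The ratio is about $10^{-4}T_{\rm MeV}^2$, so Eq.~(\ref{sharp}) places $\kappa$ very close to $\kappa_0$. This step is an order-of-magnitude estimate, but little depends on it. By Eq.~(\ref{bounds}), phonon self-interactions of any strength can lower $\kappa$ by at most $5$--$15\%$ for the parameters of Table~\ref{tab1}.

We can now compare with earlier work. At $1$ MeV the conductivity is five orders of magnitude below the ballistic value for $R_0=1$ km \cite{SE1,SE2}. The bound of Ref.~\cite{BCS} is $1.0\times10^{26}$ erg cm$^{-1}$s$^{-1}$K$^{-1}$ for our parameters, which happens to be close to the entries for $m_s=100$ MeV. The agreement is accidental, since both the source and the collision term are different. Doubling $\Delta$ raises $\kappa_0$ by an order of magnitude and lowers that bound by a factor of $64$.

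For the viscosity the change is much larger. Equation~(\ref{old}) gives $7\times10^{22}\,T_{\rm MeV}^{-5}$ g cm$^{-1}$s$^{-1}$. This exceeds $\eta_0$ by more than six orders of magnitude at $1$ MeV and by more than ten at $0.1$ MeV. Phonon self-interactions can only reduce $\eta$ further.

\section{Stellar cooling}
\label{cool}

Consider a CFL core with $R_0=1$ km. Equation~(\ref{ell}) gives $\ell=R_0$ at $T\approx0.12$ MeV for $m_s=0$, and at $T\approx0.07$ MeV for $m_s=100$ MeV. Below this temperature the phonons are ballistic, as assumed in Ref.~\cite{SE1}. Above it they form a single normal fluid with the plasma. The same collisions exchange energy between phonons and plasma in a time of order $\ell/v$, so the photons are not thermally decoupled as was supposed in Ref.~\cite{BCS}.

Since $\rho_n\ll W$, the superfluid hardly responds to a thermal disturbance. A longitudinal perturbation of the normal fluid obeys
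\ba
c_V\,\partial_t\delta T+Ts\,\nabla\cdot\bv u&=&\kappa\nabla^2\delta T,\nonumber\\
\rho_n\partial_t\bv u+s\nabla\delta T&=&\left(\tfrac43\eta+\zeta\right)\nabla(\nabla\cdot\bv u),
\ea
where $c_V$ is the specific heat and $\zeta\ge0$ is the bulk viscosity. For wave number $k\ll1/\ell$ the solution is second sound, with speed $(ws/c_V)^{1/2}$ and amplitude damping rate
\be
\frac{k^2}{2}\left(\frac{\kappa}{c_V}+\frac{4\eta/3+\zeta}{\rho_n}\right)
\ge\frac{2}{15}\,\frac{\rho_\phi}{\rho_n}\,v\ell k^2 .
\ee
Taking $k\approx2/R_0$, we estimate that the core becomes isothermal in a time
\be
t\lesssim\frac{3R_0^2}{v\ell}\approx2\ \mbox{s}\,
\left(\frac{R_0}{1\mbox{ km}}\right)^2\frac{1\mbox{ cm}}{\ell}.
\ee
This is a few seconds at $1$ MeV, and it decreases rapidly as the star cools.

A strong magnetic field could hold the plasma at rest. In that case $\partial_t\bv u=0$, so $w$ is replaced by zero in Eq.~(\ref{kap0}). The conductivity becomes $v\ell/3$ times the phonon specific heat, and the relaxation time is of the same order as before. The conclusion of Refs.~\cite{SE1,BCS} that the core is isothermal on cooling time scales therefore survives, although the mechanism is different.

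\section{Conclusions}
\label{conclusion}

Transport in CFL matter at $T\sim0.1$--$1$ MeV is controlled by the absorption of phonons on thermal photons and pairs. The photon vertex follows from the dielectric constant and Lorentz invariance, and the electron vertex is induced by the strange quark mass. The width (\ref{Gamma}) leads to the conductivity (\ref{kapfinal}) and the viscosity (\ref{etafinal}), which replace Eq.~(\ref{old}) in this temperature range.

The bounds of Sec.~\ref{thcond} are exact statements about the linearized Boltzmann equation. The width is expressed through the low energy constants $W$, $v$, $\epsilon$, $g_-$ and $U$, and its form does not require weak coupling provided the magnetic susceptibility is negligible. Our numerical values do use weak coupling expressions for these constants, which is the main uncertainty at stellar densities.

We have not treated kaon condensation, friction on vortices, or the regime $\epsilon>3$ of asymptotic densities, where light is slower than sound and the phonon decays into two photons. The much smaller viscosity and mean free path found here should also be taken into account in studies of the damping of stellar oscillations.

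\appendix

\section{Polarization induced by a phonon}
\label{appA}

We derive $\chi$ and $b$ at weak coupling, to leading order in $\Delta/\mu$ and $m_s^2/\mu^2$. The observation that $m_s^2/2\mu$ acts as a flavor gauge potential is due to Bedaque and Sch\"afer \cite{BS}. Here we need the electric field associated with it in a sound wave.

The photon couples to two Cooper pairs only, $(rd,gu)$ and $(rs,bu)$, both with gap $\Delta$ \cite{LM}. The first letter denotes color and the second flavor. For each direction $\bv n$ on the Fermi surface, a pair is a one-dimensional Dirac fermion of mass $\Delta$ moving along $\xi=\bv n\cdot\bv r$. Including spin, there are $2\times4\pi\mu^2/(2\pi)^2=2\mu^2/\pi$ such fermions per unit area for each pair. A slowly varying force $\mathcal E$ along $\xi$ gives each of them the one-loop Lagrangian $\mathcal E^2/(12\pi\Delta^2)$. The photon contributes $\mathcal E=-\tilde e\,\bv n\cdot\bv E$. After averaging over $\bv n$, only those parts of the remaining force which are odd in $\bv n$ can mix with it.

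The strange quark has Fermi velocity $1-\lambda$, where $\lambda=m_s^2/2\mu^2$. When the phase $\psi$ is rotated out of the gap, the Hamiltonian of the $(rs,bu)$ pair is
\be
\begin{pmatrix}(1-\lambda)(k-\partial_\xi\psi)-\dot\psi&\Delta\\
\Delta&-k-\partial_\xi\psi+\dot\psi\end{pmatrix},
\ee
with $k=-i\partial_\xi$. Constant energy shifts have been dropped, since they have no effect while the spectrum is gapped. The anomaly of the rotation is proportional to $\psi\,\bv n\cdot\bv E$ and averages to zero.

To first order in $\lambda$, the diagonal entries have the minimally coupled form $(1-\lambda)(k-\mathcal A)+\mathcal A_0$ and $-(k-\mathcal A)+\mathcal A_0$, with
\ba
\mathcal A&=&(1+\lambda/2)\,\dot\psi-(\lambda/2)\,\partial_\xi\psi,\nonumber\\
\mathcal A_0&=&-(1-\lambda/2)\,\partial_\xi\psi-(\lambda/2)\,\dot\psi .
\ea
The force is
\be
-\partial_\xi\mathcal A_0-\dot{\mathcal A}
=\lambda\,\partial_\xi\dot\psi+\Big(1-\frac\lambda2\Big)\partial_\xi^2\psi-\Big(1+\frac\lambda2\Big)\ddot\psi ,
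\ee
and its odd part is $\lambda\,\bv n\cdot\nabla\delta\mu$. The remaining effect of the unequal velocities is a boost along $\xi$ and a rescaling of $\xi$. These change the coefficient of $\mathcal E^2$ only by a relative amount of order $\lambda$, independent of $\bv n$.

There is a second contribution, from the gluon field. Color neutrality requires a chemical potential $\mu_8=-m_s^2/2\mu$ for the generator ${\rm diag}(\frac13,\frac13,-\frac23)$ \cite{AR}. The gluons are heavy, so this holds locally in the rest frame of the superfluid, with $\mu$ replaced by $X$. The part of this potential which is equal for the two members of a pair enters like $\psi$ at $\lambda=0$, and gives a force even in $\bv n$. The part which is opposite for the two members vanishes for $(rd,gu)$. For $(rs,bu)$ it is the four-potential $(m_s^2/4X)(1,\bv v_s)$. Since $\partial_t\bv v_s=-\nabla\delta\mu/\mu$, its force is
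\be
-\nabla\frac{m_s^2}{4X}-\frac{m_s^2}{4\mu}\,\partial_t\bv v_s=\lambda\nabla\delta\mu ,
\ee
equal to the first contribution.

Adding the two pairs and averaging over directions, we obtain
\be
\delta L=\frac{\mu^2}{18\pi^2\Delta^2}\left[\tilde e^2\bv E^2
+\left(\tilde e\bv E-2\lambda\nabla\delta\mu\right)^2\right],
\ee
up to terms independent of $\bv E$. The $\bv E^2$ term gives $\chi=2\tilde e^2\mu^2/(9\pi^2\Delta^2)$, which reproduces the result (\ref{chi}) of Ref.~\cite{LM}. The cross term gives $|b|=\chi\lambda/\tilde e$, and Eq.~(\ref{U}) follows.

\section{Thermodynamic quantities and integrals}
\label{appB}

The normal densities in Eq.~(\ref{w}) are
\ba
\rho_\phi&=&\frac{2\pi^2T^4}{45v^5},\qquad\rho_\gamma=\frac{4\pi^2T^4}{45c^5},\nonumber\\
\rho_e&=&\frac{2m_e^3T}{\pi^2}\sum_{j=1}^\infty\frac{(-1)^{j+1}}{j}K_3\!\left(\frac{jm_e}{T}\right).
\ea
For the parameters of Sec.~\ref{results}, $\rho_\phi/T^4=6.84$ and $\rho_\gamma/T^4=1.40$. At $T=1$, $0.3$ and $0.1$ MeV, $\rho_e/T^4=1.49$, $1.14$ and $0.195$, respectively.

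The series for $F$ and $H$ converge rapidly, and their values are listed in Table~\ref{tab2}. The integrands are smooth, so the trapezoidal rule with step $2$ and its first endpoint correction is sufficient:
\ba
I&\simeq&2\sum_{x=2,4,\ldots}\frac{N}{D}+\frac{1}{3D'(0)},\nonumber\\
\int_0^\infty ND\,dx&\simeq&2\sum_{x=2,4,\ldots}ND-\frac{2}{15}D'(0).
\ea
Terms with $x>16$ contribute less than $1\%$. As a check, the same rule applied to $N$ alone gives $25.97$, compared with $4\pi^4/15=25.98$. For $m_s=0$ one finds $\int(N/F)\,dx=0.526$ and $\int NF\,dx=1.34\times10^3$.

\begin{table}[h]
\caption{The functions entering $I$, for $r=1.577$ and $v^2=1/3$. The subscript on $H$ is the temperature in MeV. The first row gives the slopes at $x=0$.}
\label{tab2}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$x$&$N$&$F$&$H_1$&$H_{0.3}$&$H_{0.1}$\\ \hline
slope&0&25.98&1.626&1.210&0.103\\
2&2.896&41.73&2.054&1.729&0.192\\
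4&4.865&57.19&1.929&1.767&0.314\\
6&3.228&56.95&1.341&1.274&0.337\\
8&1.375&49.62&0.837&0.810&0.287\\
10&0.454&39.95&0.494&0.483&0.212\\
12&0.127&30.47&0.281&0.276&0.142\\
14&0.0319&22.32&0.156&0.154&0.089\\
16&0.0074&15.86&0.085&0.084&0.053
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{thebibliography}{99}

\bibitem{ARW} M.~Alford, K.~Rajagopal and F.~Wilczek, Nucl. Phys. B {\bf 537}, 443 (1999).

\bibitem{review} M.~G.~Alford, A.~Schmitt, K.~Rajagopal and T.~Sch\"afer, Rev. Mod. Phys. {\bf 80}, 1455 (2008).

\bibitem{PXV} M.~Prakapenia, C.-J.~Xia and G.~Vereshchagin, arXiv:2607.25766.

\bibitem{SE1} I.~A.~Shovkovy and P.~J.~Ellis, Phys. Rev. C {\bf 66}, 015802 (2002).

\bibitem{SE2} I.~A.~Shovkovy and P.~J.~Ellis, Phys. Rev. C {\bf 67}, 048801 (2003).

\bibitem{MDL} C.~Manuel, A.~Dobado and F.~J.~Llanes-Estrada, JHEP {\bf 09}, 076 (2005) [arXiv:hep-ph/0406058].

\bibitem{BCS} M.~Braby, J.~Chao and T.~Sch\"afer, Phys. Rev. C {\bf 81}, 045205 (2010) [arXiv:0909.4236].

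\bibitem{LM} D.~F.~Litim and C.~Manuel, Phys. Rev. D {\bf 64}, 094013 (2001).

\bibitem{LL} L.~D.~Landau, E.~M.~Lifshitz and L.~P.~Pitaevskii, {\sl Electrodynamics of Continuous Media}, 2nd ed. (Pergamon, 1984).

\bibitem{Khalat} I.~M.~Khalatnikov, {\sl An Introduction to the Theory of Superfluidity} (Addison-Wesley, 1989).

\bibitem{Aguilera} D.~N.~Aguilera, V.~Cirigliano, J.~A.~Pons, S.~Reddy and R.~Sharma, Phys. Rev. Lett. {\bf 102}, 091101 (2009).

\bibitem{BR} P.~F.~Bedaque and S.~Reddy, Phys. Lett. B {\bf 735}, 340 (2014).

\bibitem{MST} C.~Manuel, S.~Sarkar and L.~Tolos, Phys. Rev. C {\bf 90}, 055803 (2014).

\bibitem{Ziman} J.~M.~Ziman, {\sl Electrons and Phonons} (Oxford University Press, 1960).

\bibitem{JSW} H.~H.~Jensen, H.~Smith and J.~W.~Wilkins, Phys. Rev. {\bf 185}, 323 (1969).

\bibitem{Zarembo} K.~Zarembo, Phys. Rev. D {\bf 62}, 054003 (2000).

\bibitem{Son} D.~T.~Son, arXiv:hep-ph/0204199.

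\bibitem{AMY} P.~Arnold, G.~D.~Moore and L.~G.~Yaffe, JHEP {\bf 11}, 001 (2000).

\bibitem{LK} L.~D.~Landau and I.~M.~Khalatnikov, Zh. Eksp. Teor. Fiz. {\bf 19}, 637 (1949).

\bibitem{KCS} H.~Kurkjian, Y.~Castin and A.~Sinatra, Europhys. Lett. {\bf 116}, 40002 (2016) [arXiv:1608.00402].

\bibitem{BS} P.~F.~Bedaque and T.~Sch\"afer, Nucl. Phys. A {\bf 697}, 802 (2002).

\bibitem{AR} M.~Alford and K.~Rajagopal, JHEP {\bf 06}, 031 (2002) [arXiv:hep-ph/0204001].

\end{thebibliography}

\end{document}
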